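\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\p{\partial}

\title{Trisecting $4$--manifolds by drilling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gay and Kirby that a smooth, closed, oriented, connected $4$--manifold has a trisection, and only one up to isotopy and stabilization. We let the three pieces meet along arbitrary $3$--manifolds, so that a handle decomposition is already an example, and we let the stabilizing arc be an arbitrary graph. The Reidemeister--Singer theorem shows that this extra freedom does not affect the stable class, and each of Cerf's handle moves is an instance of it.
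\end{abstract}

\section{Introduction}

The two classical facts that we need can both be seen in dimension three. Let $M$ be a compact, connected, oriented $3$--manifold, built by attaching handles to a collar of its (possibly empty) boundary. The collar and the $0$-- and $1$--handles form a compression body $C$, the $2$-- and $3$--handles form a handlebody $H$, and $M=C\cup H$ is what we will call a \emph{Heegaard splitting}. One \emph{stabilizes} it by transferring to $C$ a neighborhood of a boundary parallel arc in $H$, or equivalently by taking a connected sum with the genus one splitting of $S^3$. To compare two splittings, one compares handle decompositions.

\begin{theorem}[Cerf \cite{Cerf}; see {\cite[Theorem 4.2.12]{GS}}] \label{T:Cerf}
Let $W$ be a compact smooth manifold. Any two handle decompositions of $W$ relative to $\p W$, with handles attached in order of increasing index, are related by a finite sequence of isotopies, handle slides, and births and deaths of cancelling pairs.
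\end{theorem}

Here a handle decomposition expresses $W$ itself as a union of handles. The moves are read off from a path of functions and gradient fields on $W$, so they are performed inside $W$, and isotopies of attaching maps are realized by ambient isotopies. When $W=M$, the birth of a $1$--$2$ pair stabilizes the splitting, while isotopies, slides and the other births only isotope it. Since stabilization is unique up to isotopy, this gives the second fact.

\begin{theorem}[Reidemeister \cite{Reidemeister}, Singer \cite{Singer}] \label{T:RS}
Any two Heegaard splittings $C\cup H$ and $C'\cup H'$ of $M$ have stabilizations that are isotopic, with $C$ corresponding to $C'$.
\end{theorem}

Our aim is to get the trisection theorem of Gay and Kirby~\cite{GK} out of these two facts as directly as possible. Throughout, $X$ is a smooth, closed, connected, oriented $4$--manifold, isotopies are ambient, corners are rounded as needed, and indices of sectors are taken mod $3$. A \emph{handlebody} is a compact oriented $3$-- or $4$--manifold made of $0$-- and $1$--handles; it may be disconnected or empty.

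Let $H_k=\natural^k(S^1\times B^2)$ and $Z_k=H_k\times[-1,1]\cong\natural^k(S^1\times B^3)$. The surface $\p H_k\times\{0\}$ gives the standard genus $k$ splitting of $\p Z_k$. For $g\ge k$, write $\p Z_k=Y^+_{k,g}\cup Y^-_{k,g}$ for its $(g-k)$--fold stabilization.

\begin{definition} \label{D:Partition}
A \emph{partition} of $X$ is a triple $P=(X_1,X_2,X_3)$ of $4$--dimensional handlebodies, the \emph{sectors}, with disjoint interiors and union $X$, such that:
\begin{enumerate}
\item Each \emph{wall} $M_i=X_{i+1}\cap X_{i-1}$ is a compact $3$--manifold whose boundary is the closed surface $F=X_1\cap X_2\cap X_3$.
\item Near $F$, the decomposition is $F$ times a disk cut into three wedges.
\end{enumerate}
The partition is \emph{complete} if all three walls are handlebodies. The sector $X_i$ is \emph{standard of type $(g,k)$} if $(X_i;M_{i+1},M_{i-1})$ is diffeomorphic to $(Z_k;Y^+_{k,g},Y^-_{k,g})$. A \emph{$(g,k)$--trisection} is a partition whose three sectors are standard of type $(g,k)$.
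\end{definition}

The last notion is that of \cite[Definition 1]{GK}.

\begin{theorem}[Existence] \label{T:Existence}
For some $0\le k\le g$ there is a $(g,k)$--trisection of $X$. Moreover, $X$ then has a handle decomposition with $1$, $k$, $g-k$, $k$ and $1$ handles of index $0$, $1$, $2$, $3$ and $4$, respectively.
\end{theorem}

We will use only one operation on partitions, and stabilization is a special case of it.

\begin{definition}[Drilling and stabilization] \label{D:Drilling}
A \emph{graph in the wall $M_i$} is a finite graph $G\subset M_i$ which meets $F$ transversely, and only at vertices of valence one. It may be empty, disconnected, or a single interior point. To \emph{drill} along $G$ is to take a regular neighborhood $N$ of $G$ in $X$, remove it from $X_{i+1}$ and $X_{i-1}$, and add it to $X_i$. The result is written $P(G)$.

If $P$ is complete and $G$ is a boundary parallel arc in $M_i$, we write $s_iP$ for $P(G)$. The \emph{stabilization} of a trisection $T$ is $s_1s_2s_3T$, as in \cite[Definition 8]{GK}.
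\end{definition}

The routine properties of the $s_i$ are checked in Section~\ref{S:Discussion}:

\begin{lemma} \label{L:Stabilization}
Let $P$ be a complete partition.
\begin{enumerate}
\item The sectors, the walls and $F$ are connected.
\item Each $s_iP$ is complete. Up to isotopy, the operations $s_i$ are well defined and commute.
\item For $j\ne i$, the effect of $s_i$ on $X_j$ is to stabilize the Heegaard splitting of $\p X_j$. The effect on $X_i$ is to add a $1$--handle, and if $X_i$ was standard of type $(g,k)$ then it becomes standard of type $(g+1,k+1)$.
\end{enumerate}
In particular, the stabilization of a $(g,k)$--trisection is a $(g+3,k+1)$--trisection.
\end{lemma}

\begin{theorem}[Uniqueness] \label{T:Uniqueness}
Any two trisections of $X$ have stabilizations $(X_1,X_2,X_3)$ and $(X_1',X_2',X_3')$, each obtained by stabilizing finitely many times, such that some diffeomorphism of $X$ isotopic to the identity carries $X_i$ to $X_i'$ for $i=1,2,3$.
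\end{theorem}

Call two partitions \emph{equivalent} if they are related by a finite sequence of isotopies, drillings and inverses of drillings. In Section~\ref{S:Handles} we will see that any two trisections of $X$ are equivalent. The following lemma, proved in Section~\ref{S:Uniqueness}, then does the rest.

\begin{lemma} \label{L:Key}
Equivalent complete partitions become isotopic after some of the operations $s_i$ are applied to each.
\end{lemma}

\begin{remark}
Theorems~\ref{T:Existence} and~\ref{T:Uniqueness} are Theorems 4 and 11 of \cite{GK}, and the plan of deducing uniqueness from Theorem~\ref{T:Cerf} comes from that paper. Drilling is the stabilization of \cite{GK} with the arc replaced by a graph; the separate operations $s_i$ appear in \cite{MSZ}.

The closest later work is that of Meier and Zupan \cite{MZ}. Building on \cite{GK,MSZ}, they associate a trisection to a Heegaard splitting of the exterior of the attaching link, and use Theorem~\ref{T:RS} to see that its stable class does not depend on the splitting. They also match cancelling pairs with stabilizations, and treat a handle slide by adding the sliding arc to the link. We use all of these ideas. Courte, Moussard, Ren and Zhou \cite{CMRZ} prove existence in every dimension by improving decompositions whose intersections are arbitrary, and drilling a point or an arc is the lowest case of their modification. Thus we claim no novelty for the existence argument. What we add is Lemma~\ref{L:Key}, in which all three walls may be arbitrary along the way, and the proof of uniqueness that it allows.
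\end{remark}

\begin{remark}
In \cite{GK} and \cite{MZ}, the object carried through a handle slide is a trisection. One must therefore put the attaching link and the sliding arc on a Heegaard surface, with the right framings, and keep the link dual to a system of compressing disks. In \cite{GK}, Morse $2$--functions are also used to analyze stabilization and to extract handles from a trisection. Lemma~\ref{L:Key} lets us carry the bare handle decomposition instead, and none of these steps is needed. Nor do we use the theorems of Waldhausen \cite{Waldhausen} or Laudenbach and Po\'enaru \cite{LP}. Apart from basic facts about handles, collars and regular neighborhoods, we rely only on Theorems~\ref{T:Cerf} and~\ref{T:RS}.
\end{remark}

\section{Discussion and examples} \label{S:Discussion}

A handle decomposition $D$ of $X$ is a partition $P_D$ as it stands. The sector $X_1$ is the union of the $0$-- and $1$--handles, $X_2$ is the disjoint union of the $2$--handles, and $X_3$ is the union of the $3$-- and $4$--handles. The walls $M_3$ and $M_1$ are disjoint unions of solid tori, namely the attaching regions and the belt regions of the $2$--handles. The wall $M_2$ is the exterior in $\p X_1$ of the attaching link. Here is what drilling $M_2$ does in the simplest cases.

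\begin{itemize}
\item For $S^4$ with two handles, $X_2$ is empty and $M_2=S^3$. Drilling a point gives the genus $0$ trisection.
\item For $S^1\times S^3$ with four handles, $M_2=S^1\times S^2$. Drilling $S^1\times\{\mathrm{pt}\}$ gives a $(1,1)$--trisection.
\item For $\mathbb{C}P^2$ with three handles, $M_2$ is a solid torus and $P_D$ is already a $(1,0)$--trisection.
\item For $S^2\times S^2$ with four handles, $M_2=T^2\times[0,1]$. Drilling $\{\mathrm{pt}\}\times[0,1]$ gives a $(2,0)$--trisection. This use of an essential arc is in \cite[Section 2]{GK}, where the underlying picture is credited to Edwards.
\end{itemize}

\textbf{The effect of drilling.} Suppose that $A$ is a compact codimension zero submanifold of a wall, and that $A\times[0,1]$ is a collar on $A$ in one of the two adjacent sectors. Handing this collar to the other adjacent sector changes the partition by an isotopy, given by flowing along the collar lines. We call this \emph{pushing a wall}.

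Now let $G$ be a graph in $M=M_i$. Fix a bicollar $M\times[-1,1]$ of $M$ in $X_{i+1}\cup X_{i-1}$ which meets $X_i$ in $F\times[-1,1]$. Let $\nu\subset C$ be regular neighborhoods in $M$ of $G$ and of $F\cup G$, respectively. Then we may take $N=\nu\times[-1,1]$ in Definition~\ref{D:Drilling}. The \emph{exterior} of $G$ is the closure of $M\setminus\nu$.

\begin{lemma} \label{L:Drilling}
$P(G)$ is a partition, with the following properties:
\begin{enumerate}
\item The sector $X_i$ gains $0$-- and $1$--handles, and the other sectors keep their diffeomorphism types.
\item The wall $M$ is replaced by the exterior of $G$. The other walls gain $0$-- and $1$--handles, attached near the points of $G\cap F$.
\item Up to isotopy, we may use $C$ in place of $\nu$, and $[0,1]$ or $[-1,0]$ in place of $[-1,1]$. Thus the isotopy class of $P(G)$ depends only on the isotopy class of $C$ in $M$.
\item If $G'$ is a graph in the exterior of $G$, then $P(G)(G')=P(G\cup G')$, where the ends of $G'$ on the frontier of $\nu$ are prolonged radially to $G$.
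\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $\nu$ is built on the disks $\nu\cap F$ from a $0$--handle for each interior vertex and a $1$--handle for each edge. Multiplying by $[-1,1]$ gives the handles added to $X_i$. Each other sector $X_j$ loses a collar on the subset $\nu$ of its boundary. Pushing across this collar identifies the new $X_j$ with the old one, in such a way that $\nu$ has passed from $M$ to the other wall of $X_j$. This proves (1) and (2).

The closure of $C\setminus\nu$ is a collar on the boundary of the exterior, so all the variants in (3) differ by pushing walls. An isotopy of $C$ in $M$ may be taken to be fixed near $F$. It then extends, through a slightly larger bicollar, to an isotopy of $X$ which preserves $P$ and carries $C\times[-1,1]$ along.

For (4), the bicollar of $M$ restricts to a bicollar of the new wall. If $\nu'$ is a regular neighborhood of $G'$ in that wall, the two drillings together move $(\nu\cup\nu')\times[-1,1]$ to $X_i$, and $\nu\cup\nu'$ is a regular neighborhood of $G\cup G'$.
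\end{proof}

Graphs in different walls can meet only on $F$, so a small isotopy makes them disjoint. They then have disjoint neighborhoods, and can be drilled in any order with the same result.

\begin{proof}[Proof of Lemma~\ref{L:Stabilization}]
A connected handlebody has nonempty connected boundary. So each component of a wall contains exactly one component of $F$. The same then holds for each component of $\p X_i$, hence for each component of $X_i$, and hence for $X$. This proves (1).

The exterior of a boundary parallel arc in a handlebody is a handlebody, so $s_iP$ is complete by Lemma~\ref{L:Drilling}(2). All such arcs in the connected handlebody $M_i$ are isotopic, and we may choose small arcs, far apart, in the three walls. This proves (2).

For $j\ne i$, we saw in the last proof that a neighborhood $\nu$ of the arc passes from $M_i$ to the other wall of $X_j$, which is a Heegaard stabilization. The sector $X_i$ gains $\nu\times[-1,1]$, where $\nu$ is a $3$--dimensional $1$--handle. If $X_i$ is standard, isotope the feet of $\nu$ in the connected surface $F$ away from the $g-k$ stabilizations. Then adding $\nu\times[-1,1]$ turns $H_k\times[-1,1]$ into $H_{k+1}\times[-1,1]$ and leaves those stabilizations in place.
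\end{proof}

\section{Existence via drilling} \label{S:Existence}

Call a graph in a wall \emph{full} if its exterior is a handlebody. Every wall contains a full graph: choose a Heegaard splitting of each component, and take the graph formed by the cores of the $0$-- and $1$--handles, prolonged through the collar. By Lemma~\ref{L:Drilling}(2), a full graph in one wall stays full when a disjoint graph in another wall is drilled. So drilling disjoint full graphs in the three walls turns any partition into a complete one.

\begin{proof}[Proof of Existence, Theorem~\ref{T:Existence}]
Take a handle decomposition $D$ and drill $P_D$ along a full graph in $M_2$. The other two walls were handlebodies already, so the result is complete.

Each sector $X_j$ is now diffeomorphic to some $Z_{k_j}$. By Theorem~\ref{T:RS}, the splitting of $\p X_j$ becomes isotopic to some $Y^+_{k_j,g}\cup Y^-_{k_j,g}$ after enough Heegaard stabilizations, and the isotopy extends over $X_j$. By Lemma~\ref{L:Stabilization}(3), we can therefore make $X_2$ and $X_3$ standard by repeating $s_1$, and then make $X_1$ standard by repeating $s_2$. No $s_i$ spoils a standard sector. Finally, $s_i$ raises $k_i$ by one and fixes the other $k_j$, so we can arrange that $k_1=k_2=k_3$. This is a trisection. The statement about handles is part of Lemma~\ref{L:Undrilling} below.
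\end{proof}

\section{Partitions and handle decompositions} \label{S:Handles}

We show that every trisection is a drilled handle decomposition, and that all handle decompositions give equivalent partitions.

\begin{lemma} \label{L:Undrilling}
Every $(g,k)$--trisection $T$ is obtained by drilling $P_D$, for a handle decomposition $D$ with $1$, $k$, $g-k$, $k$ and $1$ handles of index $0,\dots,4$.
\end{lemma}

\begin{proof}
The genus one splitting of $S^3$ is $\p(B^2\times B^2)=(S^1\times B^2)\cup(B^2\times S^1)$. So the standard sector $X_2$, with its two walls, is the boundary connected sum of $H_k\times[-1,1]$ with $g-k$ copies of $B^2\times B^2$. In other words, $X_2$ consists of $g-k$ disjoint copies of $B^2\times B^2$ together with $\nu\times[-1,1]$, where $\nu$ is $H_k$ with $g-k$ arms, one ending on each torus $S^1\times S^1$. The part of $\p X_2$ in $\nu\times[-1,1]$ is divided between the two walls by the sign of the last coordinate.

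Give each of $\nu\times[0,1]$ and $\nu\times[-1,0]$ to the sector, $X_1$ or $X_3$, that it adjoins. Each half is a collar on the part of its boundary along which it is attached, so $X_1$ and $X_3$ are still diffeomorphic to $Z_k$. We get a partition whose second wall contains $\nu\times\{0\}$ as a regular neighborhood of a graph, namely a spine of $H_k$ with $g-k$ legs. Drilling this graph restores $T$.

The second sector of the new partition consists of the copies of $B^2\times B^2$. Each meets $X_1$ in $S^1\times B^2$ and $X_3$ in $B^2\times S^1$, so these are $2$--handles attached to $X_1$. To obtain $D$, decompose $X_1$ into a $0$--handle and $k$ $1$--handles, and $X_3$ into $k$ $3$--handles and a $4$--handle.
\end{proof}

\begin{lemma} \label{L:Moves}
For any two handle decompositions $D$ and $D'$ of $X$, the partitions $P_D$ and $P_{D'}$ are equivalent.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:Cerf} we may assume that $D'$ comes from $D$ by one isotopy, slide or birth. Isotopies, slides of $1$-- or $3$--handles, and births of $0$--$1$ or $3$--$4$ pairs change the partition only by an isotopy, since we do not record how $X_1$ and $X_3$ are divided into handles. Turning the decompositions upside down exchanges $X_1$ with $X_3$, and $2$--$3$ pairs with $1$--$2$ pairs. So two cases remain.

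\emph{Birth of a $1$--$2$ pair.} Let $\Delta$ be a half disk. The new pair fills a ball $R=\Delta\times B^2$, taken out of $X_3$ and attached to $X_1$ along the $3$--ball $(\text{diameter})\times B^2$ in the interior of $M_2$. The $1$--handle is $B^2$ times a collar of the semicircle in $\Delta$, and the $2$--handle is the rest of $R$. We can pass from $P_D$ to $P_{D'}$ in two steps: give all of $R$ to $X_2$, and then give the $1$--handle to $X_1$. By Lemma~\ref{L:Drilling}(3), the first step drills a point of $M_2$, and the second drills the arc $(\text{semicircle})\times\{0\}$ in the new wall $M_1$.

\emph{Slide of a $2$--handle.} Let $L\subset\p X_1$ be the attaching link, and suppose that $K_1\subset L$ slides over $K_2\subset L$ to become $K_3$. These three circles bound a pair of pants $\Pi\subset\p X_1$ which misses the other $2$--handles. Capping off $K_2$ with a disk parallel to the core of its handle makes $\Pi$ an annulus, and the slide moves $K_1$ across this annulus.

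Let $V$ be a regular neighborhood in $\p X_1$ of $\Pi$ together with the attaching regions $M_3$. Let $V\times[-1,0]$ be a collar on $V$ in $X_1$, and put
\[ B=(V\times[-1,0])\cup X_2 . \]
A thin neighborhood in $X_1\cup X_2$ of the annulus lies in $B$, so the slide changes the decomposition only inside $B$. That is, $D'$ presents the same set $B$ as a collar on $V$ with $2$--handles attached, now along $L'=(L\setminus K_1)\cup K_3$. Hence the partition
\[ Q=\bigl(\,\overline{X_1\setminus B},\ B,\ X_3\bigr) \]
is the same whether we form it from $D$ or from $D'$.

A pair of pants collapses onto any two of its boundary circles together with an arc joining them. So $V$ is a regular neighborhood of $L\cup a$, for an arc $a\subset\Pi$ from $K_1$ to $K_2$. Thus $V=M_3\cup C$, where $C$ is a regular neighborhood in $M_2$ of $F\cup(a\cap M_2)$. Giving $M_3\times[-1,0]$ to $X_2$ pushes a wall, and then giving $C\times[-1,0]$ to $X_2$ drills $a\cap M_2$, by Lemma~\ref{L:Drilling}(3). So, up to isotopy, $Q$ is obtained by drilling $P_D$. The same argument, with $L'$ and an arc in $\Pi$ from $K_3$ to $K_2$, shows that $Q$ is obtained by drilling $P_{D'}$.
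\end{proof}

\section{Uniqueness} \label{S:Uniqueness}

Say that two complete partitions are \emph{stably isotopic} if they satisfy the conclusion of Lemma~\ref{L:Key}. This is an equivalence relation, because the $s_i$ commute.

\begin{proof}[Proof of Lemma~\ref{L:Key}]
Given any partition $P$, choose disjoint full graphs $G_i\subset M_i$, and let $[P]$ be the stable isotopy class of the complete partition obtained by drilling all three. We claim that $[P]$ does not depend on the choice of graphs, and that it is unchanged by drilling. This suffices: if $P$ is complete then the empty graphs are full, and $[P]$ is the class of $P$ itself.

Let $G_1',G_2',G_3'$ be a second choice. After a small isotopy the six graphs have distinct ends on $F$, so we can exchange them one at a time. Say that we replace $G_1$ by $G_1'$. Drill the other two graphs first, and let $M$ be the first wall of the resulting partition. Both $G_1$ and $G_1'$ are full in $M$. Their exteriors are connected by Lemma~\ref{L:Stabilization}(1), so $M$ is connected. Hence the regular neighborhoods $C$ of $\p M\cup G_1$ and $C'$ of $\p M\cup G_1'$ are the compression bodies of two Heegaard splittings of $M$. By Theorem~\ref{T:RS}, they become isotopic after stabilizations. By Lemma~\ref{L:Drilling}(4), stabilizing $C$ or $C'$ applies $s_1$ to the corresponding drilled partition. By Lemma~\ref{L:Drilling}(3), isotopic compression bodies give isotopic partitions. So $[P]$ is well defined.

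Now let $G$ be any graph in a wall, say in $M_1$. Choose disjoint full graphs $G_2\subset M_2$ and $G_3\subset M_3$ away from $G$; they are also full for $P(G)$. Choose a full graph $G'$ in the exterior of $G$, disjoint from $G_2$ and $G_3$. Then $G\cup G'$ is full in $M_1$. By Lemma~\ref{L:Drilling}(4), drilling $P(G)$ along $G',G_2,G_3$ gives the same partition as drilling $P$ along $G\cup G',G_2,G_3$. Therefore $[P(G)]=[P]$.
\end{proof}

\begin{proof}[Proof of Uniqueness, Theorem~\ref{T:Uniqueness}]
Let $T$ be a $(g,k)$--trisection and $T'$ a $(g',k')$--trisection of $X$. They are equivalent by Lemmas~\ref{L:Undrilling} and~\ref{L:Moves}. So by Lemma~\ref{L:Key} there is an isotopy from
\[ s_1^{a_1}s_2^{a_2}s_3^{a_3}\,T \qquad\text{to}\qquad s_1^{b_1}s_2^{b_2}s_3^{b_3}\,T' \]
for some $a_i,b_i\ge 0$. Applying further $s_i$ to both sides, we may assume that $a_1=a_2=a_3=n$. Comparing the first Betti numbers of the $i$th sectors gives $k+n=k'+b_i$, so the $b_i$ also have a common value $m$. Since the $s_i$ commute, the $n$--fold stabilization of $T$ is isotopic to the $m$--fold stabilization of $T'$.
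\end{proof}

\begin{remark}
By Section~\ref{S:Existence}, every partition can be drilled to a trisection. So the proof shows a little more: any two partitions of $X$ are equivalent, whatever their walls may be. We have not treated the versions for manifolds with boundary given at the end of \cite{GK}.
\end{remark}

\end{document}
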